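# Smooth models of fibered partially hyperbolic diffeomorphisms: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeWitt, Doucette and Wang proved that a fibered partially hyperbolic diffeomorphism over a nilmanifold can be deformed to a smoothly fibered one, provided the linear model of the base dominates the fibers. We give a short proof of their full statement. The graph of the bundle projection is the zero set of a section of a vector bundle. We mollify this section once. A single retraction onto the new zero set then gives the smooth structure, the model, the leaf conjugacy and the homotopy.

## 1. Introduction

Smooth means $C^\infty$, and $M$ is a closed smooth Riemannian manifold. A *bundle with $C^1$ fibers* is a topological fiber bundle $\pi\colon M\to B$ over a topological manifold with the following properties: its fibers are $C^1$ submanifolds diffeomorphic to a closed manifold $F$, and their tangent spaces form a continuous subbundle $E^c\subset TM$.

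A $C^1$ partially hyperbolic diffeomorphism $f$ is *fibered* if it permutes the fibers of such a bundle and has center bundle $E^c$. It then induces a homeomorphism $\bar f$ of $B$. Write $m(L)=\|L^{-1}\|^{-1}$ and
$$D(f)=\max_{x\in M}\max\bigl\{\|D_xf|E^c\|,\ \|D_xf^{-1}|E^c\|\bigr\}.$$

**Theorem 1** (DeWitt–Doucette–Wang [DDW, Theorem 5.1]). *Let $f$ be a fibered partially hyperbolic diffeomorphism whose base $B$ is homeomorphic to a nilmanifold $\hat B$. Identify $B$ and $\hat B$ as topological spaces. Then $\bar f$ is conjugate, by a homeomorphism homotopic to the identity, to an Anosov automorphism $A$ of $\hat B$. Suppose that for some $\lambda>1$ and some Riemannian metric on $\hat B$,*
$$\|DA|E^s_A\|<\lambda^{-1},\qquad m(DA|E^u_A)>\lambda,\qquad D(f)<\lambda. \tag{1}$$
*Then there are a smooth structure $\hat M$ on $M$, a smooth $F$-bundle $\hat\pi\colon\hat M\to\hat B$, and a smooth partially hyperbolic diffeomorphism $g$ of $\hat M$ with $E^c_g=\ker D\hat\pi$, such that:*

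1. *$f$ is leaf conjugate to $g$, by a homeomorphism whose projection to $B$ is homotopic to the identity;*
2. *$\pi$ and $\hat\pi$ are isomorphic as topological $F$-bundles;*
3. *$\hat\pi\circ g=A\circ\hat\pi$;*
4. *for some smooth metric on $\hat M$, at every point,*
$$\|Dg|E^s_g\|<\lambda^{-1}<m(Dg|E^c_g)\le\|Dg|E^c_g\|<\lambda<m(Dg|E^u_g);$$
5. *$f$ is homotopic to $g$ through fiber-preserving homeomorphisms that are $C^1$ along the fibers, with continuous fiber derivative.*

In [DDW] the inequality between the center conorm and the center norm is printed as strict, both in item 4 and in the definition of partial hyperbolicity. Taken literally, this excludes one-dimensional fibers. Our proof covers both readings: if that inequality is strict everywhere for $f$, it is strict everywhere for $g$.

### Previous work

Doucette [D] constructed fiberwise isometric smooth models, up to leaf conjugacy, under an assumption on the structure group. Müller and Wockel [MW] smooth abstract principal bundles with infinite-dimensional structure group. We use neither construction.

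The only proof of Theorem 1 known to me is the one in [DDW]. It embeds $M$ isometrically by Nash's theorem and smooths the bundle by induction over the cells of $B$. Each step uses a reference fiber, a relative smoothing lemma for families of embeddings, additional ambient coordinates, and almost-isometry estimates [DDW, §3]. The map is then transported to the new bundle and smoothed by a second induction, over charts. A graph transform completes the proof [DDW, §5].

### What is new

We replace both inductions with one direct construction, Proposition 4 below. The idea is to move the fibers slightly inside $M$, so that they become smooth and depend smoothly on $b\in B$, *without keeping them disjoint*. In $B\times M$ they are disjoint automatically, and their union is the new manifold.

We also treat the mollification radius $t$ as one more base parameter. Invertibility and the center bounds then need to be checked only at $t=0$, where the maps involved are the identity and $f$. No isometric embedding, relative smoothing or error estimate is needed.

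The construction uses no hyperbolicity and works over any closed smooth base. It also gives slightly more than Theorem 1. Every map in the homotopy after time $0$ is a smooth model, for its own smooth structure on $M$. These models converge to $f$ uniformly, together with their derivatives along the fibers.

The ingredients are classical. Smoothing of $C^1$ submanifolds goes back to Whitney [W], and doing it by approximating a defining map is a textbook method (see [Be]). Tubular neighborhoods built from a smooth complement to $E^c$ are used in [HPS]. Our last step is a short form of the standard linear graph transform, used in [D] and [DDW].

### What is quoted

The first assertion of Theorem 1, which defines $A$, is a combination of two earlier results. We quote them, as [DDW] does.

* **(Q1)** If a partially hyperbolic diffeomorphism of a closed manifold has an invariant center foliation with compact leaves and trivial holonomy, then the induced homeomorphism of the leaf space is expansive and has the shadowing property [BB, Theorem 2 and Proposition 4.20]; see also [G].
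* **(Q2)** An expansive homeomorphism of a nilmanifold with the shadowing property is conjugate to an Anosov automorphism, by a homeomorphism homotopic to the identity [Su, Theorem 2(1)], [D, Theorem E]. The case of tori is due to Hiraide [Ha].

Everything else we use is textbook topology [Hi, St].

## 2. Calculus along fibers

Let $P$ be a metrizable parameter space; below it is $B$ or $[0,\varepsilon)\times B$. A map $\phi(p,u)$ on an open subset of $P\times\mathbb R^k$ is *fiberwise $C^1$* if $\phi$ and $\partial_u\phi$ are continuous in $(p,u)$.

Let $Q$ be a smooth manifold. A *family* over $P$ is a subset $X\subset P\times Q$ that is locally a graph $w=\phi(p,u)$, where $(u,w)$ is a smooth chart of $Q$ and $\phi$ is fiberwise $C^1$. Its fibers $X_p$ are $C^1$ submanifolds of $Q$. The family is *smooth* if $P$ is a smooth manifold and the maps $\phi$ are smooth.

Maps between families always cover a homeomorphism of $P$. They are called fiberwise $C^1$ if they are so in the coordinates $(p,u)$. An *isomorphism* is a fiberwise $C^1$ map with a fiberwise $C^1$ inverse. A smooth isomorphism of smooth families that covers a diffeomorphism is itself a diffeomorphism, because its derivative is block triangular with invertible diagonal blocks.

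**Example.** For a bundle with $C^1$ fibers, the graph
$$\Gamma=\{(\pi(x),x):x\in M\}\subset B\times M$$
is a family over $B$. This is the usual description by plaques, which we recall.

Take a chart $(u,w)$ centered at $x_0$ in which $E^c$ has slope less than $1$ over the $u$-plane. Lifting segments shows that the fiber through any point near $x_0$ contains a graph, through that point, over a fixed disc $|u|<\delta$. By local triviality, $x_0$ has arbitrarily small neighborhoods that meet each fiber in a connected set, hence within one such graph. So $(\pi,u)$ is injective near $x_0$, and is a local homeomorphism by invariance of domain. Thus $\Gamma$ is locally $w=\phi(b,u)$ with $\phi$ continuous. The derivative $\partial_u\phi$ is the slope of $E^c$, so it is continuous too.

The inverse function theorem holds for fiberwise $C^1$ maps, with its usual proof. Indeed, suppose $\partial_u\phi(p_0,u_0)=I$. The local solution $u$ of $\phi(p,u)=z$ is the fixed point of the uniform contraction $u\mapsto u-\phi(p,u)+z$. It is therefore continuous in $(p,z)$, and so is its $z$-derivative $(\partial_u\phi)^{-1}$. The implicit function theorem follows as usual. We need the following standard consequence.

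**Lemma 2.** *Let $X,Y$ be families, $K\subset X$ a compact set, and $\Phi$ a fiberwise $C^1$ map from a neighborhood of $K$ to $Y$. Suppose that $\Phi|_K$ is injective and that the fiber derivative of $\Phi$ is invertible at each point of $K$. Then $\Phi$ is an isomorphism from a neighborhood of $K$ onto a neighborhood of $\Phi(K)$.*

*Proof.* By the inverse function theorem, $\Phi$ is a local isomorphism near $K$. Suppose it is injective on no neighborhood of $K$. Then there are points $z_j\ne z_j'$ with $\Phi(z_j)=\Phi(z_j')$, converging to points $z,z'\in K$. Injectivity on $K$ gives $z=z'$. This contradicts injectivity near $z$. ∎

Fix a smooth subbundle $N\subset TM$ with $TM=E^c\oplus N$, for example a smooth approximation of $(E^c)^\perp$.

**Lemma 3** (tubular neighborhoods). *Let $X\subset P\times M$ be a family, and let $K\subset X$ be a compact set with $T_xX_p=E^c_x$ for all $(p,x)\in K$. Then*
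$$(p,x,v)\longmapsto(p,\exp_xv),\qquad (p,x)\in X,\ v\in N_x,$$
*is an isomorphism from a neighborhood of $K\times\{0\}$ onto a neighborhood of $K$ in $P\times M$.*

*Proof.* The domain is a family in $P\times N$. The map restricts to the inclusion on $K\times\{0\}$. Its fiber derivative there is the addition map $E^c_x\oplus N_x\to T_xM$. Apply Lemma 2. ∎

The *retraction* $R(p,\exp_xv)=(p,x)$ is thus a fiberwise $C^1$ map from a neighborhood of $K$ in $P\times M$ to $X$. It fixes $K$ pointwise. It is smooth over any open set of parameters over which $X$ is smooth, because there the isomorphism of Lemma 3 is a diffeomorphism.

## 3. Smoothing the bundle and the map together

For a set or map over $[0,\varepsilon)\times B$, a subscript $t$ denotes its slice over $\{t\}\times B$.

**Proposition 4.** *Let $\pi\colon M\to B$ be a bundle with $C^1$ fibers over a closed smooth manifold, and let $\Gamma$ be its graph. Let $f$ be a $C^1$ diffeomorphism of $M$ and $A$ a smooth diffeomorphism of $B$, with $\pi f=A\pi$. Then there are $\varepsilon>0$, a family $Z\subset[0,\varepsilon)\times B\times M$ over $[0,\varepsilon)\times B$, and isomorphisms*
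$$H\colon[0,\varepsilon)\times\Gamma\to Z,\qquad G\colon Z\to Z,$$
*covering the identity and $(t,b)\mapsto(t,Ab)$ respectively, such that:*

* *$Z_0=\Gamma$, $H_0=\mathrm{id}$, and $G_0=(A\times f)|_\Gamma$;*
* *for $t>0$, $Z_t$ is a smooth family over $B$ and $G_t$ is a smooth diffeomorphism of $Z_t$.*

*Proof.* We decrease $\varepsilon$ finitely many times in the course of the proof.

**Step 1: an equation for $\Gamma$.** Choose a smooth linear connection on $N$, and apply Lemma 3 with $X=K=\Gamma$. For $(b,y)$ in the resulting neighborhood $O$ of $\Gamma$, write $y=\exp_xv$ with $\pi(x)=b$ and $v\in N_x$. Define
$$s(b,y)\in N_y$$
to be the parallel transport of $v$ along the path $\theta\mapsto\exp_x(\theta v)$, $0\le\theta\le1$.

Then $s$ is a fiberwise $C^1$ section of the pullback of $N$ to $O$, and its zero set is exactly $\Gamma$. In a parallel frame along the path we have $s(b,\exp_x\theta v)=\theta v$ for small $\theta$. So at $(b,x)\in\Gamma$ the derivative $\partial_ys\colon T_xM\to N_x$ is the identity on $N_x$. In particular it is onto.

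**Step 2: mollify.** Fix a compact neighborhood $C\subset O$ of $\Gamma$. By a smooth partition of unity, write $s$ near $C$ as a finite sum of sections, each compactly supported in a product chart of $B\times M$ over which $N$ is trivialized. Replace each summand $a$ by
$$a_t(z)=\int a(z-t\xi)\,\kappa(\xi)\,d\xi,\qquad 0\le t<\varepsilon,$$
where $\kappa$ is a smooth bump function of integral $1$. Call the sum $s_t$. Then $s_0=s$ on $C$, both $s_t$ and $\partial_ys_t$ are continuous in $(t,b,y)$, and $s_t(b,y)$ is smooth in $(t,b,y)$ for $t>0$.

Mollify $f$ in the same way, regarding it as a map into a Euclidean space containing $M$ and then retracting smoothly to $M$. This gives maps $f_t\colon M\to M$, smooth for $t>0$, with $f_0=f$ and with $f_t(y)$ and $D_yf_t$ continuous in $(t,y)$.

Put
$$Z=\{(t,b,y)\in[0,\varepsilon)\times C:\ s_t(b,y)=0\},\qquad K=\{0\}\times\Gamma .$$
Then $Z_0=\Gamma$. Since $C$ is compact, every sequence in $Z$ with $t\to0$ has a subsequence converging to a point of $K$. Hence
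$$\text{every neighborhood of }K\text{ contains }\{t\}\times Z_t\text{ for all small }t. \tag{2}$$
By (2) and Step 1, we may decrease $\varepsilon$ so that each $Z_t$ lies in the interior of $C$ and $\partial_ys_t$ is onto at every point of $Z$. By the implicit function theorem, $Z$ is then a family, and it is smooth over $t>0$.

**Step 3: retract.** Let $R$ be the retraction given by Lemma 3 for $K\subset Z$. Define
$$
\begin{aligned}
H(t,b,x)&=R(t,b,x) &&\text{on }[0,\varepsilon)\times\Gamma,\\
G(t,b,y)&=R\bigl(t,Ab,f_t(y)\bigr) &&\text{on }Z.
\end{aligned}
$$
Both maps are defined near $K$; for $G$, this is because $A\times f$ preserves $\Gamma$. They are fiberwise $C^1$, take values in $Z$, and cover the stated maps of the base.

The set $K$ is the union of the fibers with $t=0$, and $R$ fixes it pointwise. So $H_0=\mathrm{id}$ and $G_0=(A\times f)|_\Gamma$. These are bijections of $\Gamma$ with invertible fiber derivatives. By Lemma 2, each of $H$ and $G$ is an isomorphism from a neighborhood of $K$ in its source onto a neighborhood of $K$ in $Z$.

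By (2) and the compactness of $\Gamma$, these neighborhoods contain all slices with $t$ small. Both maps preserve $t$. So after decreasing $\varepsilon$ they are isomorphisms of the whole families.

Finally, for $t>0$ the isomorphism $G_t$ is a composition of smooth maps and covers $A$. It is therefore a smooth diffeomorphism. ∎

## 4. Proof of Theorem 1

The fibers of a locally trivial bundle have trivial holonomy. So (Q1) and (Q2) give an Anosov automorphism $A$ and a homeomorphism $h\simeq\mathrm{id}$ with $h\bar f=Ah$. Put $\hat\pi=h\pi$. This bundle has the same fibers as $\pi$, and $\hat\pi f=A\hat\pi$.

Apply Proposition 4 to $\hat\pi$, and identify $M$ with the graph of $\hat\pi$. The maps
$$g_t=H_t^{-1}G_tH_t\colon M\to M,\qquad 0\le t<\varepsilon,$$
form an isotopy of fiberwise $C^1$ homeomorphisms with $g_0=f$ and $\hat\pi g_t=A\hat\pi$.

**Choice of $t$.** The fibers of $Z$ are submanifolds of $M$, so we may measure their tangent vectors with the given metric of $M$. The norm and conorm of the fiber derivative $D^cG$ of $G$ are continuous functions on $Z$. At $t=0$ they are the norm and conorm of $Df|E^c$. By (1) and (2),
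$$\lambda^{-1}<m(D^cG_t)\le\|D^cG_t\|<\lambda\quad\text{on }Z_t \tag{3}$$
for all small $t$. If the middle inequality is strict everywhere at $t=0$, it too stays strict for small $t$. Fix any such $t>0$.

**The model.** Let $\hat M$ be $M$ with the smooth structure pulled back from $Z_t$ by $H_t$, and let $g=g_t$. Then $g$ is a smooth diffeomorphism of $\hat M$. The map $\hat\pi\colon\hat M\to\hat B$ is a smooth surjective submersion of closed manifolds, hence a smooth bundle by Ehresmann's theorem. Its fibers are $C^1$ diffeomorphic to $F$, hence smoothly diffeomorphic to $F$ [Hi, Chapter 2].

Items 3 and 5 hold by construction. The maps $f$ and $g$ permute the same fibers in the same way. So the identity $M\to\hat M$ is a leaf conjugacy, and it projects to $h$. This is item 1.

The identity is also a bundle isomorphism covering $h$. Thus $\hat\pi$ is the pullback of $\pi$ by $h^{-1}\simeq\mathrm{id}$. Homotopic maps induce isomorphic bundles [St, §11], so $\pi$ and $\hat\pi$ are isomorphic over the identity of $B$ as well. This is item 2.

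**Partial hyperbolicity.** Put $E^c_g=\ker D\hat\pi$, with the metric used in (3). Call a *lift* a continuous field of linear maps
$$L_x\colon E^u_A(\hat\pi x)\to T_x\hat M\qquad\text{with}\qquad D\hat\pi\circ L_x=\mathrm{id}.$$
Lifts exist because $\hat\pi$ is a submersion. The difference of two lifts takes values in $E^c_g$, and the supremum norm of the difference makes the set of lifts a complete metric space. Since $\hat\pi g=A\hat\pi$, the formula
$$(\mathcal TL)_{g(x)}=D_xg\circ L_x\circ\bigl(D_{\hat\pi x}A|E^u_A\bigr)^{-1}$$
sends lifts to lifts. By (1), (3) and compactness, the Lipschitz constant of $\mathcal T$ is at most
$$\frac{\max\|Dg|E^c_g\|}{\min m(DA|E^u_A)}<1 .$$
The image of its fixed point is a continuous $Dg$-invariant bundle $E^u_g$, which $D\hat\pi$ maps isomorphically onto $E^u_A$ at each point. The same argument for $g^{-1}$ and $A^{-1}$ gives an invariant bundle $E^s_g$ over $E^s_A$. Hence
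$$T\hat M=E^s_g\oplus E^c_g\oplus E^u_g .$$

Declare the three summands orthogonal. Keep the metric on $E^c_g$, and pull back the metric of $\hat B$ to each of $E^s_g$ and $E^u_g$. On these two bundles $Dg$ is then isometrically conjugate to $DA$. So (1) and (3) give the inequalities of item 4 for this continuous metric. By compactness, the strict inequalities persist for any smooth metric that is uniformly close enough to it. This proves item 4 and the partial hyperbolicity of $g$, and completes the proof. ∎
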